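\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\id}{\mathbf 1}

\begin{document}

\title[Relaxation of kinetically constrained models]{A short proof of the
Martinelli--Toninelli bounds on the relaxation time of kinetically
constrained models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a kinetically constrained model (KCM) a site may be refreshed only
when a bootstrap percolation rule would infect it. Martinelli and
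Toninelli bounded the relaxation time of the Fredrickson--Andersen
$k$-facilitated models, $2\le k\le d$, and of the Gravner--Griffeath
model in terms of the critical length of the bootstrap process. We give a
short proof of their theorem, covering all its cases. A constrained
Poincar\'e inequality is derived from an orthogonality relation and is
applied to single sites instead of blocks. It then suffices to carry one
droplet to one site. The cost of doing so is bounded by a count that is
the same for all models.
\end{abstract}
\maketitle

\section{Introduction}

Bootstrap percolation is a monotone cellular automaton on $\Z^d$,
governed by a finite \emph{update family} $\cU$ of finite subsets of
$\Z^d\setminus\{0\}$. A site $x$ becomes permanently infected as soon as
$x+U$ is infected for some $U\in\cU$. Suppose that sites are initially
infected independently with probability $q$. The \emph{critical length}
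$L_c(q;\cU)$ is the least side of a discrete torus which ends up fully
infected with probability at least $1/2$. Its divergence as $q\to0$ is
known precisely for the $k$-neighbour rule \cite{AL,CM,BBDM} and for the
anisotropic rule of Gravner and Griffeath \cite{GG,DE}.

The same family $\cU$ defines a \emph{kinetically constrained model}
(KCM), in which infected sites are usually called \emph{empty}. Each site
$x$ is refreshed at rate one, becoming empty with probability $q$ and
occupied otherwise, provided that $x+U$ is empty for some $U\in\cU$. Such
models go back to the work of Fredrickson and Andersen \cite{FA} on the
glass transition. Since empty sites can be filled again, the dynamics is
not monotone, and it is not obvious that its relaxation time $\trel$
should be comparable to $L_c$.

The first upper bounds on $\trel$, due to Cancrini, Martinelli, Roberto
and Toninelli \cite{CMRT}, were much larger than $L_c$. Martinelli and
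Toninelli \cite{MT} closed most of the gap for the Fredrickson--Andersen
$k$-facilitated models (FA-$k$f) and the Gravner--Griffeath model
(GG-KCM). They apply a long range Poincar\'e inequality to a lattice of
blocks and transport a rare ``super-good'' state to $d$ neighbours of the
block to be resampled. They then build, for each model, two families of
canonical paths, one to move the super-good state and one to resample a
block, and estimate their lengths and congestion constants. The method
was extended to general two-dimensional families in \cite{MMT}, and a
multiscale refinement gave the sharp asymptotics of the infection time
for FA-2f \cite{HMT}. The simplest account that we know is
\cite[Section 5.2]{HT}, written for FA-2f in two dimensions. It again
works with blocks, and reaches the FA-2f dynamics through an auxiliary
generalised FA-1f dynamics along a path of blocks.

The purpose of this note is to prove the whole theorem of \cite{MT} more
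simply. The bounds are not new, and neither is the underlying picture. We
take from \cite{MT} the good and super-good blocks, the percolation of
good blocks, and the crosses and double columns that serve as droplets.
Absorbing an unlikely constraint failure into a martingale decomposition
of the variance is also an idea of \cite{MT}, with roots in
\cite{trees}. The simplifications are the following.
\begin{itemize}
\item The long range inequality follows from a single orthogonality
relation.
\item We apply it to sites, not to blocks. Hence no block is ever
resampled, one droplet is enough, and the second family of paths
disappears.
\item We count the possible sets of additional empty sites. This replaces
the estimates of lengths and congestion constants, as well as any
auxiliary dynamics.
\item In every model the droplet passes to the next block by the same
device, namely by enlarging a box one slice at a time.
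\end{itemize}
No result on KCM is used. The external inputs are planar duality for site
percolation and the known thresholds for bootstrap percolation.

\subsection{Main results and plan of the paper}
Section \ref{sec:PI} proves the constrained Poincar\'e inequality
(Theorem \ref{thm:PI}), in a form which contains that of \cite{MT}.
Section \ref{sec:general} deduces a bound on $\trel$ for any KCM with a
mobile droplet (Theorem \ref{thm:general}). In Section \ref{sec:models}
we define the models and state the main result, Theorem \ref{thm:main},
which is proved in Section \ref{sec:proof}. A standard bootstrap
percolation estimate is derived in the appendix.

\section{A constrained Poincar\'e inequality}\label{sec:PI}

\subsection{Notation}
Let $S$ be a finite set and $\mu$ a product probability measure on
$S^{\Z^d}$. We write $\mu_A$ for the average over the variables in
$A\subset\Z^d$, and $\mu_x$, $\var_x$ for the average and the variance in
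the variable at $x$. The symbols $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(\mu)$. A function is \emph{local} if it depends
on finitely many variables. Fix any total order $<$ on $\Z^d$.

\subsection{The inequality}
\begin{theorem}\label{thm:PI}
Let $I$ be a finite set and $(w_i)_{i\in I}$ positive weights. For each
$x\in\Z^d$ let $\chi_x$ be an indicator function such that
\[
1-\chi_x=\sum_{i\in I}g_{x,i},
\]
where $g_{x,i}$ depends only on the variables in a finite set
$\Delta_{x,i}\subset\{y:y>x\}$. Assume that
\begin{equation}\label{eq:cond}
\Bigl(\sum_{i\in I}w_i\Bigr)\,\sup_z\ \sum_{i\in I}\
\sum_{x:\,z\in\{x\}\cup\Delta_{x,i}}w_i^{-1}\|g_{x,i}\|^2\le\frac14 .
\end{equation}
Then $\var(f)\le4\sum_x\mu(\chi_x\var_x(f))$ for every local function $f$.
\end{theorem}

\begin{proof}
We may assume that $\mu(f)=0$. Let
$f_x=\mu_{\{y:y>x\}}(f)-\mu_{\{y:y\ge x\}}(f)$. Only finitely many $f_x$
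are non-zero, and their sum telescopes to $f$. Moreover $f_x$ depends
only on the variables at sites $y\le x$, and $\mu_x(f_x)=0$. Thus the
$f_x$ are orthogonal, and
\begin{equation}\label{eq:split}
\|f\|^2=\sum_x\|f_x\|^2=\sum_x\langle f_x,f\rangle
=\sum_x\langle\chi_xf_x,f\rangle+\sum_{x,i}\langle g_{x,i}f_x,f\rangle .
\end{equation}
Since $\chi_x$ does not depend on the variable at $x$, we have
$\langle\chi_xf_x,f\rangle=\langle f_x,\chi_x(f-\mu_x(f))\rangle$. By the
Cauchy--Schwarz inequality the first sum on the right of \eqref{eq:split}
is therefore at most
$\|f\|\bigl(\sum_x\mu(\chi_x\var_x(f))\bigr)^{1/2}$.

For the second sum, observe that
\[
\langle g_{x,i}f_x,f_z\rangle=0\qquad\text{if }z\notin\{x\}\cup\Delta_{x,i}.
\]
To see this, average first over the variable at $\max(x,z)$: only one of
the three factors depends on it, and that factor has mean zero. Also
$\|g_{x,i}f_x\|=\|g_{x,i}\|\,\|f_x\|$ by independence. Hence
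\[
\langle g_{x,i}f_x,f\rangle\le\|f_x\|\,\|g_{x,i}\|
\Bigl(\sum_{z\in\{x\}\cup\Delta_{x,i}}\|f_z\|^2\Bigr)^{1/2},
\]
and by Cauchy--Schwarz and \eqref{eq:cond} the second sum is at most
\[
\Bigl(\sum_{x,i}w_i\|f_x\|^2\Bigr)^{1/2}
\Bigl(\sum_{x,i}w_i^{-1}\|g_{x,i}\|^2
\sum_{z\in\{x\}\cup\Delta_{x,i}}\|f_z\|^2\Bigr)^{1/2}\le\frac12\|f\|^2 .
\]
Inserting the two bounds in \eqref{eq:split} gives the theorem.
\end{proof}

\begin{remark}
In the inequality of \cite[Section 2]{MT} the lattice is divided into
successive shells and $\chi_x=\prod_{j}c^{(j)}_x$, where each factor
depends only on shells later than that of $x$. To recover it, order the
sites shell by shell, let $I$ consist of the non-empty sets $J$ of
indices $j$, and take
$g_{x,J}=(-1)^{|J|+1}\prod_{j\in J}(1-c_x^{(j)})$.
\end{remark}

\section{A general bound for KCM with a mobile droplet}\label{sec:general}

From now on $d\ge2$, and a configuration is identified with its set
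$X\subset\Z^d$ of empty sites. Under $\mu$ the sites are empty
independently with probability $q$. Let $c_x(X)$ be the indicator of the
event that $x+U\subset X$ for some $U\in\cU$. It is increasing in $X$ and
does not depend on the state of $x$. Changing the state of $x$ is a
\emph{legal flip} if $c_x(X)=1$, and the reverse flip is then legal too.
The \emph{relaxation time} $\trel$ is the least constant such that
\[
\var(f)\le\trel\sum_x\mu(c_x\var_x(f))\qquad\text{for all local }f.
\]

\begin{definition}[Exchanges and chains]
Fix $X$. Two finite sets $A,B$ are \emph{exchangeable} if, starting from
$X\cup A$, the occupied sites of $B$ can be emptied one by one by legal
flips, and the same is true with $A$ and $B$ interchanged. A \emph{chain}
is a finite sequence of sets in which consecutive sets are exchangeable.
\end{definition}

If $A$ and $B$ are exchangeable, then legal flips lead from $X\cup A$ to
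$X\cup A\cup B$, and from there to $X\cup B$. Every configuration on the
way has the form $X\cup C$ with $C\subset A\cup B$.

Fix a box $V=\prod_{i=1}^d\{0,\dots,n_i-1\}$, a set $K\subset V$
containing the origin (the \emph{droplet}), and an increasing event $G$
depending only on $X\cap V$. Let $e_1,\dots,e_d$ be the unit vectors. For
$a=(a_1,a_2)\in\{0,1,\dots\}^2$ let $V_a$, $K_a$, $G_a$ be the translates
of $V$, $K$, $G$ by $a_1n_1e_1+a_2n_2e_2$. We call the $V_a$
\emph{blocks}; a quadrant of them is enough in every dimension. Two blocks
are \emph{adjacent} if their indices are nearest neighbours. We write
$Q_r$ for the set of the $r^2$ blocks with $a_1,a_2<r$.

\begin{definition}[Good and super-good blocks]
The block $V_a$ is \emph{good} if $G_a$ occurs, and \emph{bad} otherwise.
It is \emph{super-good} if it is good and $K_a\subset X$.
\end{definition}

\begin{theorem}\label{thm:general}
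Let $q\le1/100$ and let $m\ge|K|$ be an integer. Assume that:
\begin{enumerate}
\item[(a)] $|V|\,\mu(G^c)\le10^{-3}$;
\item[(b)] for every $X$ and all adjacent good blocks $V_a,V_b$, there is
a chain from $K_a$ to $K_b$ made of subsets of $V_a\cup V_b$ with at most
$m$ sites each.
\end{enumerate}
Then $\trel\le(|V|/q)^{20m}$.
\end{theorem}

Set $s=\lceil|V|q^{-m}\rceil\ge100$ and $L=s^2$, and let $\Lambda$ be the
union of the blocks of $Q_L$. Let $E$ be the event that a path of
adjacent good blocks in $Q_L$ joins a super-good block to $V$. We use as
auxiliary constraint at $x$ the event
\[
E_x=\{X:\ (X-x)\setminus\{0\}\in E\}.
\]
In words, we place the corner of the quadrant at $x$, regard $x$ as
occupied, and ask for $E$. The theorem follows from the next two
statements, both made under its assumptions.

\begin{proposition}\label{prop:long}
For every local $f$ we have
$\var(f)\le4\sum_x\mu(\id_{E_x}\var_x(f))$.
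\end{proposition}

\begin{lemma}\label{lem:path}
Let $N=2L^2(3|V|)^{2m}$. For every local $f$,
\[
\mu(\id_{E_0}\var_0(f))\le4N^2q^{-2m-1}\sum_{y\in\Lambda}\mu(c_y\var_y(f)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Translate the lemma by $x$ and insert it in the proposition. Each site
lies in $L^2|V|$ translates of $\Lambda$, and $L\le(2|V|q^{-m})^2$, so
\[
\trel\le16N^2q^{-2m-1}L^2|V|
\le2^{18}\,81^m\,|V|^{4m+13}q^{-14m-1}\le(|V|/q)^{20m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
This is a Peierls argument. A \emph{barrier} is a sequence of distinct
bad blocks which starts on the axis $a_2=0$ and ends on the axis $a_1=0$,
consecutive indices being at $\ell^\infty$-distance one. A barrier of $r$
blocks lies in $Q_r$. For $1\le r\le L^2$ let $B_r$ be the event that a
shortest barrier has exactly $r$ blocks. There are at most $r8^{r-1}$
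candidates for it, so by (a)
\[
|V|\,\mu(B_r)\le|V|\,r\,(8\mu(G^c))^r\le r\,(0.008)^r .
\]
Let $B_{L^2+1}$ be the event that none of $E,B_1,\dots,B_{L^2}$ occurs.
The events $B_1,\dots,B_{L^2+1}$ are disjoint, their union contains
$E^c$, and $B_r$ depends only on the blocks of $Q_r$.

On $B_{L^2+1}$ there is no barrier in $Q_L$. By planar duality
\cite[Chapter 2]{Kesten}, a path of adjacent good blocks in $Q_L$ then
joins $V$ to a block with $\max(a_1,a_2)=L-1$. Condition on which blocks
are good, and select such a path. It contains at least $L$ distinct
blocks, which are still independent. Each of them is super-good with
conditional probability at least $q^m$, because $G$ is increasing:
\[
\mu(X\in G,\ K\subset X)=q^{|K|}\mu(X\cup K\in G)\ge q^m\mu(G).
\]
Hence $\mu(B_{L^2+1})\le(1-q^m)^L\le e^{-s}$.

We apply Theorem \ref{thm:PI} with the lexicographic order,
$I=\{1,\dots,L^2+1\}$, $w_r=r^{-2}$ and
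\[
g_{x,r}(X)=\id\{(X-x)\setminus\{0\}\in B_r\}.
\]
Then $\chi_x=1-\sum_rg_{x,r}$ is an indicator and $\chi_x\le\id_{E_x}$.
The function $g_{x,r}$ depends on $r^2|V|-1$ sites, all larger than $x$,
and $\|g_{x,r}\|^2\le\mu(B_r)/(1-q)\le2\mu(B_r)$. Since $\sum_rw_r\le2$,
the left side of \eqref{eq:cond} is at most
\[
4|V|\sum_{r\in I}r^4\mu(B_r)\le4\sum_{r\ge1}r^5(0.008)^r
+4s(s^4+1)^4e^{-s}.
\]
The first term is less than $0.05$, and so is the second for $s\ge100$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Let $\cC$ be the family of sets which have at most $2m$ sites and lie in
the union of two adjacent blocks of $Q_L$. Then
$|\cC|\le2L^2(2|V|+1)^{2m}\le N$. Write $X^-=X\setminus\{0\}$ and
$X^+=X\cup\{0\}$.

Let $X\in E_0$. For the configuration $X^-$, a path of good blocks leads
from a super-good block $V_a$ to $V$. We have $X^-=X^-\cup K_a$, and (b)
lets us carry $K_a$ along this path to $K$. This gives sets
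$\emptyset=C_0,C_1,\dots,C_t=K$ in $\cC$ such that $X^-\cup C_j$ and
$X^-\cup C_{j+1}$ are equal or differ by a legal flip. After erasing
loops we may assume that the $C_j$ are distinct. Since the constraints
are increasing, $X^+\cup C_j$ and $X^+\cup C_{j+1}$ are also equal or
differ by a legal flip. As $0\in K$, these two paths, which start at
$X^-$ and $X^+$, have the same endpoint.

Let $H=\bigl(\sum_{y\in\Lambda}c_y\var_y(f)\bigr)^{1/2}$. A legal flip in
$\Lambda$, performed in a configuration $Y$, changes $f$ by at most
$H(Y)/\sqrt{q(1-q)}$. Summing along the two paths, we obtain for
$X\in E_0$
\[
\sqrt{\var_0(f)(X)}=\sqrt{q(1-q)}\,|f(X^+)-f(X^-)|
\le\sum_{C\in\cC}\bigl(H(X^-\cup C)+H(X^+\cup C)\bigr).
\]
The right side no longer refers to the paths. For fixed $C$, the law of
$X^\pm\cup C$ is $\mu$ conditioned on the states of at most $2m+1$ sites,
so its density with respect to $\mu$ is at most $q^{-2m-1}$. The right
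side is thus a sum of at most $2N$ functions of $X$, each of norm at most
$q^{-m-1/2}\|H\|$. The triangle inequality concludes the proof.
\end{proof}

\section{Application to the FA-$k$f and GG models}\label{sec:models}

\subsection{The models}
In FA-$k$f on $\Z^d$, $2\le k\le d$, a flip at $x$ is legal if at least
$k$ nearest neighbours of $x$ are empty. In the GG-KCM on $\Z^2$ it is
legal if at least three of the six sites $x\pm e_1$, $x\pm2e_1$,
$x\pm e_2$ are empty. Let $\exp_{(r)}$ and $\log_{(r)}$ denote the
$r$-fold iterates of $\exp$ and $\log$. By \cite{BBDM} and \cite{DE}, in
the form recalled in \cite[Section 4]{MT}, the critical lengths of the two
models are respectively
\begin{equation}\label{eq:Lc}
\exp_{(k-1)}\Bigl(\frac{\lambda(d,k)+o(1)}{q^{1/(d-k+1)}}\Bigr)
\qquad\text{and}\qquad
\exp\Bigl((1+o(1))\frac{\log(1/q)^2}{12q}\Bigr)
\end{equation}
as $q\to0$, where $\lambda(d,k)\in(0,\infty)$ is an explicit constant.

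\subsection{Main result}
\begin{theorem}[Martinelli--Toninelli \cite{MT}]\label{thm:main}
For each of the following models there is a constant $c$ such that, for
all sufficiently small $q$,
\begin{align}
\trel&\le\exp_{(k-1)}\bigl(c/q^{1/(d-k+1)}\bigr)
&&\text{for FA-$k$f, $3\le k\le d$},\label{eq:k}\\
\trel&\le\exp\bigl(c\log(1/q)^{d/(d-1)}/q^{1/(d-1)}\bigr)
&&\text{for FA-2f, $d\ge2$},\label{eq:2}\\
\trel&\le\exp\bigl(c\log(1/q)^2/q\bigr)
&&\text{for the GG-KCM}.\label{eq:GG}
\end{align}
In particular, for FA-2f and the GG-KCM,
$\trel=O\bigl(L_c(q;\cU)^{\log(1/q)^\alpha}\bigr)$ with $\alpha=3$.
\end{theorem}

The last assertion is immediate from \eqref{eq:Lc}, \eqref{eq:2} and
\eqref{eq:GG}. Together with \eqref{eq:k}, where $c$ may of course be
taken larger than $\lambda(d,k)$, it is the main theorem of \cite{MT}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We check the two assumptions of Theorem \ref{thm:general}: (a) in Part I
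and (b) in Part II. A \emph{slice} of a box is the set of its sites with
one prescribed coordinate. A cube is \emph{$r$-internally spanned} if
$r$-neighbour bootstrap percolation, run inside the cube and started from
its empty sites, infects all of it. For $k\ge3$ we need the following
estimate, which is proved in the appendix.

\begin{lemma}\label{lem:BP}
Let $2\le r\le D$. There is $c_0>0$ such that the following holds for
small $q$, with $\ell=\lceil\exp_{(r-1)}(c_0/q^{1/(D-r+1)})\rceil$. For
some integer $n\in[\ell,2\ell^2]$, a $D$-dimensional cube of side $n$ is
$r$-internally spanned with probability at least $1-2^{-\ell}$.
\end{lemma}

\subsection{Part I: the good blocks}
In each case we show that $|V|\mu(G^c)\to0$ as $q\to0$.

\subsubsection{FA-$k$f with $k\ge3$}
Take $\ell$ and $n$ from Lemma \ref{lem:BP} with $D=d-1$ and $r=k-1$. Let
$V$ be the cube of side $n$, and let $G$ be the event that all its slices
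are $(k-1)$-internally spanned. Then
$|V|\mu(G^c)\le dn^{d+1}2^{-\ell}\to0$.

\subsubsection{FA-2f}
Let $V$ be the cube of side
$n=\lceil(4q^{-1}\log(1/q))^{1/(d-1)}\rceil$, and let $G$ be the event
that each of its slices contains an empty site. Since $(d+1)/(d-1)\le3$,
\[
|V|\mu(G^c)\le dn^{d+1}(1-q)^{n^{d-1}}\le dn^{d+1}q^4\to0 .
\]

\subsubsection{The GG-KCM}
Let $n_1=2\lceil6q^{-2}\log(1/q)\rceil$ and
$n_2=\lceil6q^{-1}\log(1/q)\rceil$. Let $G$ be the event that each column
of $V$ contains an empty site and each row contains two adjacent empty
sites. Then
\[
|V|\mu(G^c)\le n_1n_2\bigl(n_1(1-q)^{n_2}+n_2(1-q^2)^{n_1/2}\bigr)
\le n_1n_2(n_1+n_2)q^6\to0 .
\]

\subsection{Part II: moving the droplet}
Fix $X$ and two adjacent good blocks $V_a,V_b$. Starting from either
block, add the slices of the other one by one, until the box
$V_a\cup V_b$ is reached. To each box $R$ met in this way we shall attach
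some subsets of $R$, called its \emph{droplets}, with at most $m$ sites
each. The sets $K_a$ and $K_b$ will be droplets of $V_a$ and $V_b$, and
the following will hold.
\begin{enumerate}
\item[(i)] Any two droplets of $R$ are joined by a chain of droplets of
$R$.
\item[(ii)] If $R'$ is obtained from $R$ by adding the next slice, then
some droplet of $R$ is exchangeable with some droplet of $R'$.
\end{enumerate}
By (i) and (ii), both $K_a$ and $K_b$ are joined by chains to every
droplet of $V_a\cup V_b$. This proves (b).

\subsubsection{FA-$k$f with $k\ge3$}
The only droplet of $R$ is $R$ itself. Thus $K=V$, $m=2n^d$, and (i) is
trivial. The slice $R'\setminus R$ is $(k-1)$-internally spanned and each
of its sites has a neighbour in $R$. It can therefore be emptied by legal
flips once $R$ is empty, which gives (ii).

\subsubsection{FA-2f}
The droplets of $R$ are its \emph{crosses}. The cross centred at
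$x\in R$ consists of the sites of $R$ which differ from $x$ in at most
one coordinate. We let $K$ be the cross of $V$ centred at $0$, and
$m=(d+1)n$.

Suppose that the cross at $x$ is empty and that $y=x\pm e_i\in R$. The
crosses at $x$ and $y$ share their line in direction $i$. For $j\ne i$,
the line through $y$ in direction $j$ runs next to an empty line and
contains the empty site $y$, so it can be emptied outwards from $y$. By
symmetry the two crosses are exchangeable, and (i) follows. For (ii),
pick an empty site $z\in R'\setminus R$ and let $x$ be its neighbour in
$R$. The crosses of $R$ and of $R'$ centred at $x$ differ only by $z$,
which is already empty.

\subsubsection{The GG-KCM}
The droplets of $R$ are the unions of two adjacent columns of $R$. We let
$K$ consist of the first two columns of $V$, and $m=4n_2$.

Every column of $R$ contains an empty site. If the two columns to its
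left, or the two to its right, are empty, then it can be emptied by
moving up and down from that site. This gives (i). If $R'\setminus R$ is
a column, every droplet of $R$ is also a droplet of $R'$. If it is a row,
it contains two adjacent empty sites, and the droplet of $R'$ through
them differs from a droplet of $R$ only by these two sites. This gives
(ii).

\subsection{Conclusion}
Theorem \ref{thm:general} now yields $\log\trel\le20m\log(|V|/q)$ for
small $q$. For FA-2f and the GG-KCM the volume $|V|$ is at most a power
of $1/q$. Hence $\log\trel=O(m\log(1/q))$, which is \eqref{eq:2} and
\eqref{eq:GG}. For $k\ge3$ we have $n\le2\ell^2$ and
$\log(1/q)\le\log\ell$, so that
\[
\log\trel\le40n^d\log(n^d/q)\le\ell^{2d+1}
\le\exp_{(k-2)}\bigl(c/q^{1/(d-k+1)}\bigr)
\]
for a suitable $c$. This is \eqref{eq:k}.\qed

\appendix
\section{Proof of Lemma \ref{lem:BP}}

The lemma is a weak form of \cite[Lemma 4.1]{CM}, and rescaling arguments
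like the one below are classical in bootstrap percolation (see
\cite{AL,Sch}). Let $\varphi_q(n)$ be the probability that a
$D$-dimensional cube of side $n$ is not $r$-internally spanned. Theorem 1
of \cite{BBDM} states that, for $2\le r\le D$ and as $n\to\infty$,
\[
\inf\{q:\varphi_q(n)\le1/2\}
=\Bigl(\frac{\lambda(D,r)+o(1)}{\log_{(r-1)}n}\Bigr)^{D-r+1}.
\]
Let $t=2D+1$ and $c_0=2t\lambda(D,r)$. Then $\varphi_{q/t}(\ell)\le1/2$
for small $q$. The union of $t$ independent random sets of density $q/t$
has density at most $q$, so $\varphi_q(\ell)\le2^{-t}$, that is,
$4^D\varphi_q(\ell)\le1/2$.

Split a cube of side $2n$ into $2^D$ cubes of side $n$. If all of them
but one are internally spanned, then so is the large cube. Indeed, by
reflection we may assume that the exceptional cube is $\{1,\dots,n\}^D$
inside $\{1,\dots,2n\}^D$. Its sites $x$ can be infected in decreasing
order of $x_1+\dots+x_D$, using the $D\ge r$ neighbours $x+e_i$. Hence
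$4^D\varphi_q(2n)\le(4^D\varphi_q(n))^2$, and by induction
$\varphi_q(2^j\ell)\le2^{-2^j}$. Take $n=2^j\ell$ with
$\ell\le2^j<2\ell$.\qed

\end{document}
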